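\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}

\def\F{\mathbb{F}}

\begin{document}
\title{On the uniqueness of addition in Lie rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
A Lie ring has unique addition if every commutator preserving bijection
from it onto another Lie ring is additive. We prove that all Lie rings
with trivial center have unique addition, which solves a problem of
Arzhantsev. We also show that, in the absence of 2-torsion, commutator
preserving bijections are always additive modulo the center, and we give
criteria for unique addition in Lie algebras whose center is not trivial.
\end{abstract}
\maketitle

Let $L$ be a Lie ring. A map $\phi$ from $L$ into a Lie ring $L'$ is
called commutator preserving if
\[
\phi([a,b])=[\phi(a),\phi(b)] \qquad (a,b\in L).
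\]
Additivity is not assumed. One says that $L$ has unique addition if every
commutator preserving bijection from $L$ onto an arbitrary Lie ring is
additive. Equivalently, there is only one addition on the set $L$ which,
together with the given bracket, makes it a Lie ring. The corresponding
notion for associative rings is classical and goes back to Rickart
\cite{Ric}, Martindale \cite{Mar} and Stephenson \cite{Ste}.

For Lie rings the subject began with a question of Beidar from 1992 on
$\mathfrak{sl}_n(K)$ (see \cite{Arz2} for the history). Arzhantsev
treated semisimple Lie algebras over algebraically closed fields of
characteristic zero \cite{Arz1}. More generally, he proved that a finite
dimensional Lie algebra over an infinite field has unique addition if it
contains two elements whose centralizers intersect trivially (see
\cite{Arz2}). Mayorova \cite{May} dealt with Lie algebras of Chevalley
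type over commutative rings containing $1/2$ (and $1/3$ for the type
$G_2$). Recently Sosnov settled the cases of $\mathfrak{gl}_n(K)$ and
$\mathfrak{sl}_n(K)$ over arbitrary fields \cite{Sos1} and that of the
Schr\"odinger algebras \cite{Sos2}.

There is a parallel literature on associative and alternative rings
equipped with the bracket $ab-ba$. Here the usual conclusion is that a
commutator preserving bijection is additive modulo the center (see, for
example, \cite{BDH, FG1}). Similar results are known for maps preserving
iterated commutators \cite{FG2} and for nonadditive Lie derivations and
their iterated versions \cite{FGW, JL, YZ}. These theorems require a
nontrivial idempotent or a triangular structure, and their proofs depend
on the resulting decomposition of the ring.

All known examples of Lie rings without unique addition have nonzero
center. Arzhantsev asked whether there is an example with trivial center
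\cite[Problem 2]{Arz2}. He posed the question separately for a
9-dimensional algebra of Zaitsev, which has trivial center although any
two centralizers in it intersect nontrivially \cite[Problem 4]{Arz2}.

Our main result, Theorem~\ref{T:main}, says that every Lie ring with
trivial center has unique addition. There is no restriction on the
dimension or the characteristic, and even the Jacobi identity is not
needed. The same theorem shows that, when there is no 2-torsion,
additivity modulo the center holds without any further hypothesis. In the
last part of the paper we turn to the general problem, also raised in
\cite{Arz2}, of deciding which finite dimensional Lie algebras have unique
addition. We do not solve it in full. Over algebraically closed fields of
characteristic zero we obtain a necessary and sufficient condition which
covers all cases but one, namely that in which the center is
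one-dimensional and the elements which are not commutators form a set of
codimension one.

We shall use the following terminology. A biadditive map
$\omega:V\times V\to W$ of abelian groups is alternating if
$\omega(a,a)=0$ for every $a\in V$. This implies that
$\omega(a,b)=-\omega(b,a)$. An anticommutative ring is an abelian group
$L$ with an alternating biadditive map $[\cdot,\cdot]:L\times L\to L$. Its
center and second center are
\[
Z(L)=\{a\in L : [a,L]=0\}, \qquad
Z_2(L)=\{a\in L : [a,L]\subset Z(L)\}.
\]
A commutator is an element of the form $[a,b]$. Every other element, even
if it is a sum of commutators, is called a noncommutator. The additive
group generated by the commutators is $[L,L]$, and $L$ is perfect if
$[L,L]=L$. The defect of a map $\phi$ between abelian groups is the
symmetric function
\[
\Delta(a,b)=\phi(a+b)-\phi(a)-\phi(b).
\]

We begin with a result on alternating maps in general.

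\begin{theorem}\label{T:pairing}
Let $\omega:V\times V\to W$ and $\omega':V'\times V'\to W'$ be alternating
biadditive maps. Let $\phi:V\to V'$ be a bijection such that
\[
\omega(a,b)=\omega(a,c) \iff
\omega'(\phi(a),\phi(b))=\omega'(\phi(a),\phi(c))
\]
for all $a,b,c\in V$. Then the function
\[
F(a,b,c)=\omega'(\phi(a),\Delta(b,c)) \qquad (a,b,c\in V)
\]
is symmetric in its three variables, and $2F=0$. In particular, if $W'$
has no 2-torsion, then $\omega'(V',\Delta(a,b))=0$ for all $a,b\in V$.
\end{theorem}

\begin{proof}
For $u,v\in V'$ write $u\perp v$ if $\omega'(u,v)=0$. This relation is
symmetric, and the elements orthogonal to $u$ form a subgroup which
contains $u$. We first show that
\begin{equation}\label{E:orth}
u\perp\phi(a) \implies u\perp\Delta(a,b) \qquad (u\in V',\ a,b\in V).
\end{equation}
For Lie rings this observation is due to Sosnov \cite[Section 2]{Sos1},
and it refines a lemma of Titov (see \cite{Arz2}). Write $u=\phi(c)$. If
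$u\perp\phi(a)$, then $\omega'(\phi(c),\phi(a))=\omega'(\phi(c),\phi(c))$,
so $\omega(c,a)=\omega(c,c)=0$. Hence $\omega(c,a+b)=\omega(c,b)$, which
gives $\omega'(u,\phi(a+b))=\omega'(u,\phi(b))$. Thus $u$ is orthogonal to
both $\phi(a+b)-\phi(b)$ and $\phi(a)$, and \eqref{E:orth} follows.

Now fix $a,b,c\in V$ and consider the element
\[
T=\phi(a+b+c)-\phi(a)-\phi(b)-\phi(c)=\Delta(a,b)+\Delta(a+b,c).
\]
We claim that $T\perp\phi(a)+\phi(b)$. By \eqref{E:orth} and the symmetry
of $\Delta$, the first summand $\Delta(a,b)$ is orthogonal to $\phi(a)$
and to $\phi(b)$. Therefore $u=\phi(a)+\phi(b)$ is orthogonal to
$\Delta(a,b)$, and then also to $u+\Delta(a,b)=\phi(a+b)$. Applying
\eqref{E:orth} once more, we see that $u$ is orthogonal to the second
summand $\Delta(a+b,c)$. This proves the claim.

Put
\[
t_1=\omega'(\phi(a),T), \qquad t_2=\omega'(\phi(b),T), \qquad
t_3=\omega'(\phi(c),T).
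\]
Since $T$ is symmetric in $a,b,c$, the claim yields
\[
t_1+t_2=t_2+t_3=t_3+t_1=0.
\]
Consequently, $t_1=t_2=t_3$ and $2t_3=0$. On the other hand,
$\phi(c)\perp\Delta(a+b,c)$ by \eqref{E:orth}, and so
\[
t_3=\omega'(\phi(c),\Delta(a,b))=F(c,a,b).
\]
In the same way, $t_1=F(a,b,c)$ and $t_2=F(b,c,a)$. As $F$ is obviously
symmetric in its last two variables, it is symmetric in all three, and
$2F=0$. The last assertion follows from the surjectivity of $\phi$.
\end{proof}

Theorem~\ref{T:pairing} already answers Arzhantsev's question for Lie
rings without 2-torsion. To remove this restriction we make use of the
fact that in a ring the values of the bracket can be substituted into the
bracket again.

\begin{theorem}\label{T:main}
Let $L,L'$ be Lie rings or, more generally, anticommutative rings, and let
$\phi:L\to L'$ be a commutator preserving bijection. Then
\[
\Delta(a,b)\in Z_2(L') \quad\text{and}\quad 2\Delta(a,b)\in Z(L')
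\qquad (a,b\in L).
\]
If $Z_2(L)=Z(L)$, or if one of $L,L'$ has no 2-torsion, then
\[
\Delta(a,b)\in Z(L') \qquad (a,b\in L).
\]
In particular, if $Z(L)=0$, then $\phi$ is additive.
\end{theorem}

\begin{proof}
We have $\phi(0)=[\phi(0),\phi(0)]=0$. Since the center and the second
center are defined in terms of the bracket and the element $0$, it follows
that $\phi(Z(L))=Z(L')$ and $\phi(Z_2(L))=Z_2(L')$.

The brackets of $L$ and $L'$ satisfy the hypothesis of
Theorem~\ref{T:pairing}. So we may use \eqref{E:orth}, where orthogonal
elements are now commuting elements, and the function
\[
F(x,a,b)=[\phi(x),\Delta(a,b)]
\]
is symmetric with $2F=0$. The latter equality means that
$2\Delta(a,b)\in Z(L')$. Expanding the bracket, we also obtain the
identity
\begin{equation}\label{E:defect}
F(x,a,b)=\Delta([x,a],[x,b]),
\end{equation}
which was noted in \cite[Section 2]{Sos1}.

Fix $x,a,b\in L$ and let $E=F(x,a,b)$. We have to prove that $E$ is
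central. Set
\[
q=[x,a], \qquad r=[x,b], \qquad s=[b,a].
\]
We assert that
\begin{equation}\label{E:three}
\Delta(q,r)=\Delta(q,s)=\Delta(q,r+s)=E.
\end{equation}
The equality $\Delta(q,r)=E$ is \eqref{E:defect}. Next, we compute
\begin{align*}
\Delta(q,s)&=\phi([x+b,a])-\phi([x,a])-\phi([b,a])\\
&=[\Delta(x,b),\phi(a)]=-F(a,x,b)=-E=E.
\end{align*}
Finally, $q=[x-a,a]$ and $r+s=[x-a,b]$, so \eqref{E:defect} gives
$\Delta(q,r+s)=F(x-a,a,b)$. We have
\[
\phi(x)-\phi(x-a)=\phi(a)+\Delta(a,x-a).
\]
Both terms on the right commute with $\phi(a)$ and hence, by
\eqref{E:orth}, with $\Delta(a,b)$. Therefore $F(x-a,a,b)=F(x,a,b)=E$, and
\eqref{E:three} is proved.

From the symmetry of $F$ and from \eqref{E:three} we infer that
\[
[\phi(q),\Delta(r,s)]=[\phi(s),\Delta(q,r)]=[\phi(s),\Delta(q,s)]=0.
\]
Let $y\in L$ be arbitrary. As $\Delta(r,s)$ commutes with $\phi(q)$, it
commutes with $\Delta(q,y)$ by \eqref{E:orth}. Taking the bracket of the
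equality $\phi(r+s)=\phi(r)+\phi(s)+\Delta(r,s)$ with $\Delta(q,y)$, we
get
\[
F(r+s,q,y)=F(r,q,y)+F(s,q,y).
\]
But if $p$ is any of the elements $r,s,r+s$, then \eqref{E:three} shows
that
\[
F(p,q,y)=F(y,q,p)=[\phi(y),\Delta(q,p)]=[\phi(y),E].
\]
Hence $[\phi(y),E]=2[\phi(y),E]$, that is, $[\phi(y),E]=0$. Since $\phi$
is surjective, we have $E=[\phi(x),\Delta(a,b)]\in Z(L')$. As $x$ was
arbitrary, $\Delta(a,b)\in Z_2(L')$.

If $Z_2(L)=Z(L)$, then $Z_2(L')=Z(L')$, so the defect is central. If $L'$
has no 2-torsion, the same conclusion follows from $2F=0$. Suppose that
$L$ has no 2-torsion and write $\Delta(a,b)=\phi(d)$. For every $x\in L$
we have
\[
\phi([x,d])=F(x,a,b)=-F(x,a,b)=\phi([d,x]).
\]
The injectivity of $\phi$ gives $2[x,d]=0$. Thus $d\in Z(L)$ and
$\Delta(a,b)\in Z(L')$.

Lastly, if $Z(L)=0$, then $Z_2(L)=0$. Hence $Z_2(L')=0$ and $\Delta=0$.
\end{proof}

In view of Beth's definability theorem, Theorem~\ref{T:main} implies that
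there is a single first order formula, involving only the bracket, which
defines the addition in all Lie rings with trivial center.

The second center cannot be replaced by the center in the first assertion
of the theorem. To see this, consider
$L=\F_2^3\times\F_2^3\times\F_2^3\times\F_2$ with the bracket
\[
[(a,w,u,t),(a',w',u',t')]=(0,\,0,\,a\times a',\,a\cdot w'+a'\cdot w),
\]
where $\times$ and $\cdot$ denote the usual vector and scalar products.
All commutators are central, so $L$ is a Lie algebra over $\F_2$. The map
$Q(a)=(a_2a_3,a_3a_1,a_1a_2)$ satisfies $Q(a+a')=Q(a)+Q(a')+a\times a'$.
It follows that the expression $a\cdot Q(a')+a'\cdot Q(a)$ does not change
if $(a,a')$ is replaced by $(a',a)$ or by $(a,a+a')$. For linearly
independent $a,a'$ it therefore depends only on the plane they span, and
for dependent $a,a'$ it is zero. Hence it equals $g(a\times a')$ for some
function $g:\F_2^3\to\F_2$ with $g(0)=0$. Now
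\[
\phi(a,w,u,t)=(a,\,w+Q(a),\,u,\,t+g(u))
\]
is a commutator preserving bijection of $L$. If $e_1,e_2,e_3$ is the
standard basis of $\F_2^3$, then its defect at $(e_1,0,0,0)$ and
$(e_2,0,0,0)$ is $(0,e_3,0,0)$, which does not commute with $(e_3,0,0,0)$.

For associative rings we obtain the following result, in which no
idempotents are required. It applies, for instance, to all division rings
and to all real or complex algebras, so in particular to every
$C^*$-algebra.

\begin{corollary}\label{C:assoc}
Let $R,R'$ be associative rings and let $\phi:R\to R'$ be a bijection
satisfying
\[
\phi(ab-ba)=\phi(a)\phi(b)-\phi(b)\phi(a) \qquad (a,b\in R).
\]
If $R$ is semiprime or has no 2-torsion, then $\phi(a+b)-\phi(a)-\phi(b)$
belongs to the center of $R'$ for all $a,b\in R$.
\end{corollary}

\begin{proof}
By Theorem~\ref{T:main} it is enough to recall why $Z_2(R)=Z(R)$ in a
semiprime ring. Let $z\in Z_2(R)$ and $x\in R$. Then $c=[z,x]$ and
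$zc=[z,zx]$ are central, so $c^2=[zc,x]=0$. Hence $cRc=0$, and $c=0$.
\end{proof}

Iterated commutators and derivations can be treated by means of
Theorem~\ref{T:pairing}. Define $p_2(x_1,x_2)=[x_1,x_2]$ and
$p_n(x_1,\dots,x_n)=[p_{n-1}(x_1,\dots,x_{n-1}),x_n]$ for $n\geq 3$.

\begin{corollary}\label{C:higher}
Let $n\geq 2$ and let $L,L'$ be Lie rings without 2-torsion.
\begin{itemize}
\item[(i)] If $\phi:L\to L'$ is a bijection such that
\[
\phi(p_n(x_1,\dots,x_n))=p_n(\phi(x_1),\dots,\phi(x_n))
\qquad (x_1,\dots,x_n\in L),
\]
then its defect satisfies $p_n(\Delta(a,b),L',\dots,L')=0$ for all
$a,b\in L$.
\item[(ii)] If $\delta:L\to L$ is any map such that
\[
\delta(p_n(x_1,\dots,x_n))=
\sum_{i=1}^n p_n(x_1,\dots,\delta(x_i),\dots,x_n)
\qquad (x_1,\dots,x_n\in L),
\]
then its defect satisfies $p_n(\Delta(a,b),L,\dots,L)=0$ for all
$a,b\in L$.
\end{itemize}
\end{corollary}

\begin{proof}
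Let $W$ be the additive group of all functions $L^{n-2}\to L$ and, for
$a,b\in L$, let $\omega(a,b)\in W$ be the function
\[
(x_3,\dots,x_n)\longmapsto p_n(a,b,x_3,\dots,x_n).
\]
Define $W'$ and $\omega'$ in the same way from $L'$. These maps are
alternating and biadditive, and $W'$ has no 2-torsion. Since $\phi$ is a
bijection preserving $p_n$, the hypothesis of Theorem~\ref{T:pairing} is
fulfilled, and (i) follows.

As for (ii), consider the Lie ring $L\oplus\varepsilon L$ with
$\varepsilon^2=0$. The equation imposed on $\delta$ says that the
bijection
\[
x+\varepsilon y\longmapsto x+\varepsilon(y+\delta(x)) \qquad (x,y\in L)
\]
of this ring preserves $p_n$. Its defect at $a,b\in L$ is
$\varepsilon(\delta(a+b)-\delta(a)-\delta(b))$, so (i) applies.
\end{proof}

The conclusion of Corollary~\ref{C:higher} means that the defect is
central if $n=2$. It means the same for every $n$ if the second center of
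the target equals its center, as is the case for semiprime associative
rings.

We now turn to Lie algebras whose center may be nonzero. Recall that a
cocycle on a Lie algebra $L$ over a field $K$ is an alternating bilinear
form $\omega:L\times L\to K$ such that
\[
\omega([x,y],z)+\omega([y,z],x)+\omega([z,x],y)=0 \qquad (x,y,z\in L).
\]
It is a coboundary if $\omega(x,y)=\ell([x,y])$ for some linear functional
$\ell$ on $L$. The first part of the next theorem is the transposition
argument of \cite[Proposition 1]{Arz2}, which is also used in \cite{Sos2}.
The second part is a converse to it. Maps with central defect were already
studied in \cite{Sos2}, where they were shown to be additive if every
element is a commutator and the algebra has a basis of a special kind.

\begin{theorem}\label{T:center}
Let $L$ be a Lie algebra of any dimension over a field $K\neq\F_2$, and
suppose that $L$ has more than four elements.
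\begin{itemize}
\item[(i)] If $L$ has unique addition, then every coset of $Z(L)$ contains
at most one noncommutator.
\item[(ii)] Suppose that every coset of $Z(L)$ contains at most one
noncommutator, and that every cocycle $\omega$ for which $\omega(x,y)$
depends only on $[x,y]$ is a coboundary. Then $L$ has unique addition.
\end{itemize}
\end{theorem}

\begin{proof}
Let $a\neq b$ be noncommutators with $a-b\in Z(L)$, and let $\phi$ be the
permutation of $L$ which interchanges $a$ and $b$ and fixes everything
else. It fixes every commutator and changes each element by a central one,
so it is commutator preserving. If $c\notin\{0,a,b,b-a\}$, then
$\phi(a+c)=a+c$ while $\phi(a)+\phi(c)=b+c$. This proves (i).

In (ii) we can assume that $Z(L)\neq 0$, by Theorem~\ref{T:main}. Observe
that every central element is a commutator. Indeed, if $z\in Z(L)$ were
not, then $\lambda z$ with $\lambda\neq 0,1$ would be a second
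noncommutator in $Z(L)$. It follows that $L$ is perfect, since for
$a\notin[L,L]$ the whole coset $a+Z(L)$ would consist of noncommutators.
If $z\in Z_2(L)$, then
\[
[z,[x,y]]=[[z,x],y]+[x,[z,y]]=0 \qquad (x,y\in L),
\]
and hence $Z_2(L)=Z(L)$.

Let $\phi$ be a commutator preserving bijection from $L$ onto a Lie ring
$L'$. By Theorem~\ref{T:main} its defect is central. Therefore the map
\[
\Omega(x,y)=[\phi(x),\phi(y)]=\phi([x,y])
\]
is biadditive. Moreover, $\Omega(\lambda x,y)=\Omega(x,\lambda y)$ and
$\Omega(\lambda x,x)=0$ for every $\lambda\in K$. So there is an additive
map $\rho$ from the exterior square $\Lambda^2L$, taken over $K$, into
$L'$ such that
\[
\rho(x\wedge y)=\phi([x,y]) \qquad (x,y\in L).
\]
Let $M$ be the additive subgroup of $\Lambda^2L$ generated by the elements
$x\wedge y-x'\wedge y'$ with $[x,y]=[x',y']$ and by the elements
\[
[x,y]\wedge z+[y,z]\wedge x+[z,x]\wedge y \qquad (x,y,z\in L).
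\]
Clearly, $\rho$ vanishes on the generators of the first kind. It vanishes
on those of the second kind by the Jacobi identity in $L'$. Since the set
of generators is closed under multiplication by scalars, $M$ is a linear
subspace.

Let $\mu:\Lambda^2L\to L$ be the linear surjection given by
$\mu(x\wedge y)=[x,y]$. A linear functional on $\Lambda^2L$ which vanishes
on $M$ is the same thing as a cocycle whose value at $(x,y)$ depends only
on $[x,y]$. By assumption, every such functional vanishes on $\ker\mu$.
Hence $\ker\mu\subset M\subset\ker\rho$, and $\rho=\psi\circ\mu$ for some
additive map $\psi:L\to L'$. The maps $\phi$ and $\psi$ agree on all
commutators, and in particular on $Z(L)$.

It remains to show that $\phi(a)=\psi(a)$ when $a$ is a noncommutator.
Choose $0\neq z\in Z(L)$. Both $z$ and $a+z$ are commutators, so
\[
\phi(a)=\phi(a+z)-\phi(z)-\Delta(a,z)=\psi(a)-\Delta(a,z).
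\]
As $-\Delta(a,z)\in Z(L')=\phi(Z(L))=\psi(Z(L))$, we have
$\phi(a)=\psi(a+z')$ for some $z'\in Z(L)$. If $z'\neq 0$, then $a+z'$ is
a commutator, and $\phi(a)=\phi(a+z')$ contradicts the injectivity of
$\phi$. Thus $z'=0$. We conclude that $\phi=\psi$ is additive.
\end{proof}

In particular, the condition in (i) is necessary and sufficient whenever
$H^2(L,K)=0$. The proof also shows that an algebra as in
Theorem~\ref{T:center} which is not perfect, a solvable one for example,
has unique addition if and only if its center is trivial. We remark that
unique addition and a nonzero center do not exclude the existence of
noncommutators, as the 6-dimensional Schr\"odinger algebra over $\F_3$
shows \cite{Sos2}.

Over algebraically closed fields of characteristic zero the hypothesis on
cocycles can be removed in finite dimensions, with one possible exception.

\begin{corollary}\label{C:closed}
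Let $L$ be a finite dimensional Lie algebra over an algebraically closed
field $K$ of characteristic zero, and let $N$ be the set of its
noncommutators. If $\dim Z(L)=1$, assume that the Zariski closure of $N$
does not have codimension one in $L$. Then $L$ has unique addition if and
only if every coset of $Z(L)$ contains at most one element of $N$.
\end{corollary}

\begin{proof}
If $Z(L)=0$, both statements are true by Theorem~\ref{T:main}. So let
$Z(L)\neq 0$. The necessity of the condition is
Theorem~\ref{T:center}(i). Suppose that the condition holds. The set $N$
is constructible by Chevalley's theorem, and it is mapped injectively into
$L/Z(L)$. Hence $\dim N\leq\dim L-\dim Z(L)$. Together with our assumption
this shows that $N$ is empty or has codimension at least two.

Let $\omega$ be a cocycle such that $\omega(x,y)$ depends only on $[x,y]$.
By Theorem~\ref{T:center}(ii) it suffices to prove that $\omega$ is a
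coboundary. The set
\[
G=\{([x,y],\omega(x,y)) : x,y\in L\}\subset L\times K
\]
is the image of a polynomial map on $L\times L$. Thus its closure $Y$ is
irreducible, and $G$ contains a dense open subset of $Y$. The projection
$Y\to L$ is injective on $G$ and maps $G$ onto the dense set
$L\setminus N$. Since the characteristic is zero, this projection is
birational. So the last coordinate on $Y$ is a rational function of the
others. In other words, there are relatively prime polynomials $P$ and
$Q\neq 0$ on $L$ such that
\[
Q([x,y])\,\omega(x,y)=P([x,y]) \qquad (x,y\in L).
\]
Suppose that $Q$ has an irreducible factor $Q_1$. Then $P$ vanishes at all
points of the hypersurface $Q_1=0$ which lie outside $N$. These points are
dense in the hypersurface, because $N$ has codimension at least two. Hence
$Q_1$ divides $P$, which is a contradiction. We can therefore take $Q=1$,
so that $\omega(x,y)=P([x,y])$. Replacing $x$ by $\lambda x$, we obtain
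$P(\lambda c)=\lambda P(c)$ for all $\lambda\in K$ and all $c$ in the
dense set $L\setminus N$. It follows that $P$ is linear, and $\omega$ is a
coboundary.
\end{proof}

We do not know whether the extra assumption in the case $\dim Z(L)=1$ can
be omitted from Corollary~\ref{C:closed}.

\end{document}
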